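\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\title[Carleson's problem for Jacobi expansions]{On Carleson's convergence problem\\ for Jacobi expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\ab{\alpha,\beta}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\U{\mathcal U}
\def\LL{\mathcal L_{\ab}}
\def\one{\mathbf 1}

\begin{document}

\begin{abstract}
We study almost everywhere convergence to the initial data for the Schr\"odinger equation based on the Jacobi Laplacian. We prove convergence for data in the potential space $\LL^{p,s}$ whenever $s\ge\max(1/p,1/2)-1/6$. When $\alpha+\beta$ is irrational, we show that this condition is also necessary. In particular, for $p=2$ the exact condition is then $s\ge1/3$, in contrast with the Euclidean condition $s\ge1/4$. The main tool is an endpoint trace inequality for periodic Schr\"odinger waves.
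\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L_{\ab}$ be the Jacobi Laplacian and let $\LL^{p,s}$ be the associated potential spaces (see Section \ref{sec:prel} for the definitions). In \cite[Section 5]{L} Langowski asked how regular $f$ has to be in order that
\begin{equation}\label{conv}
\lim_{t\to0}\exp(itL_{\ab})f(\theta)=f(\theta)\qquad\text{for a.a. }\theta\in(0,\pi),
\end{equation}
and he showed that $f\in\LL^{2,s}$, $s>1/2$, is enough. This is the Jacobi version of Carleson's problem. On the real line the answer is $s\ge1/4$, by the results of Carleson \cite{Car} and Dahlberg and Kenig \cite{DK}.

The present paper answers the question completely when $\alpha+\beta$ is irrational, hence for almost all parameters. For every admissible $p$, we prove that in this case \eqref{conv} holds for all $f\in\LL^{p,s}$ if and only if
$$
s\ge s(p):=\max\Big(\frac1p,\frac12\Big)-\frac16 .
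$$
Sufficiency, including the endpoint, holds for all $\ab>-1$ (Theorem \ref{thm:conv}). For necessity we construct data whose evolution is unbounded almost everywhere as $t\to0$ (Theorem \ref{thm:div}). The endpoint rests on a result of independent interest: periodic Schr\"odinger waves with data in $H^{1/3}$ have traces on all one-dimensional measures (Theorem \ref{thm:trace}). We do not determine the critical index for rational $\alpha+\beta$, a case which contains the problem on the standard circle.

Let us compare these results with earlier work. Convergence for $s>1/3$ was proved on the circle by Moyua and Vega \cite{MV}, using Bourgain's Strichartz estimate \cite{Bo}. It was extended to zonal functions on spheres in \cite{CDLY} and on compact symmetric spaces of rank one in \cite{DP}. The counterexamples on the circle require $s<1/4$; see \cite{Ba,De} for work on the gap. On the tori $\T^d$, $d\ge2$, the critical index $d/(d+2)$ was recently identified in \cite{CGZ,GT2}, with the endpoint left open. Those constructions do not apply when $d=1$. As remarked in \cite{CGZ}, the weak $L^6$ estimate of Deng, Fan, Guo, Guo and Luo \cite{DFGGL} gives the maximal bound $N^{1/3}$ for a single dyadic block of frequencies of size $N$. This leads to the Besov space $B^{1/3}_{2,1}$. To reach $H^{1/3}$ one has to show that different blocks cannot be nearly extremal at the same points, and this is our main task. As far as we know, the exact condition in Carleson's problem, endpoint included, had not been found before for any Laplacian on a bounded interval or a compact manifold.

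The arithmetic of $\alpha+\beta$ enters because Jacobi waves are, up to small errors, periodic waves observed along lines of slope $\alpha+\beta+1$. The idea of spreading the peaks of a wave by a drift appears in the Euclidean examples of Luc\`a and Rogers \cite{LR}. It also appears in \cite{FRW,GT1}, where the exponent $1/3$ is attained for dispersion relations that change with the frequency scale. For Weyl sums along lines, Baker, Chen and Shparlinski \cite{BCS} obtained different upper bounds for rational and for general slopes.

In Section \ref{sec:prel} we describe the setting and state the results we quote. Sections \ref{sec:conv} and \ref{sec:div} contain the convergence and divergence theorems, and Section \ref{sec:appl} gives some further consequences. The trace inequality is proved in Section \ref{sec:trace}.

\textbf{Notation.} By $X\lesssim Y$ we mean $X\le CY$ with $C$ depending only on fixed parameters, and $X\simeq Y$ means $X\lesssim Y\lesssim X$. We put $\T=\R/\Z$ and $e(y)=e^{2\pi iy}$. For a real $y$, $\|y\|$ is its distance to $\Z$; for a measure $\nu$, $\|\nu\|$ is its total mass. Dyadic numbers are $1,2,4,\ldots$

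\section{Preliminaries}\label{sec:prel}

Let $\ab>-1$, $A=(\alpha+\beta+1)/2$ and $\sigma=2A$. With $P_n^{\ab}$ the Jacobi polynomials and suitable $c_n^{\ab}>0$, the functions
$$
\phi_n(\theta)=c_n^{\ab}\Big(\sin\frac\theta2\Big)^{\alpha+1/2}\Big(\cos\frac\theta2\Big)^{\beta+1/2}P_n^{\ab}(\cos\theta),\qquad n\ge0,
$$
form an orthonormal basis of $L^2(0,\pi)$. We write $a_n(f)$ for the coefficients of $f$ in this basis. The \emph{Jacobi Laplacian}
$$
L_{\ab}=-\frac{d^2}{d\theta^2}-\frac{1-4\alpha^2}{16\sin^2\frac\theta2}-\frac{1-4\beta^2}{16\cos^2\frac\theta2}
$$
is understood as the self-adjoint operator with eigenfunctions $\phi_n$ and eigenvalues $\lambda_n=(n+A)^2$.

The admissible exponents form the interval $E(\ab)=(p'(\ab),p(\ab))$, where the prime denotes the conjugate exponent, $p(\ab)=\infty$ if $\ab\ge-1/2$, and $p(\ab)=-1/\min(\alpha+1/2,\beta+1/2)$ otherwise. This interval always contains $2$. For $p\in E(\ab)$ and $s>0$, the \emph{potential space} $\LL^{p,s}$ consists of the functions $f=L_{\ab}^{-s/2}g$, $g\in L^p(0,\pi)$, and is normed by $\|g\|_p$. If $\alpha+\beta=-1$, then $L_{\ab}$ is replaced here by $\mathrm{Id}+L_{\ab}$. In all cases
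$$
\|f\|_{\LL^{2,s}}^2\simeq\sum_{n\ge0}(n+1)^{2s}|a_n(f)|^2 .
$$

By a theorem of Nowak and Roncal \cite[Theorem 2.4]{NR}, see also \cite[Proposition 2.1]{L}, the potential operator of order $s>0$ maps $L^p(0,\pi)$, $p\in E(\ab)$, boundedly into $L^2(0,\pi)$ when $s\ge1/p-1/2$. Together with $L^p\subset L^2$ for $p\ge2$, this gives the continuous embedding
\begin{equation}\label{emb}
\LL^{p,s}\subset\LL^{2,1/3},\qquad p\in E(\ab),\quad s\ge s(p).
\end{equation}
We also need a special case of Muckenhoupt's transplantation theorem \cite[Theorem 1.14]{Mu}, see \cite[Lemma 2.2]{L}: for finite sums,
\begin{equation}\label{transpl}
\Big\|\sum_{n\ge1}b_n\phi_n\Big\|_p\lesssim\Big\|\sum_{n\ge1}b_n\cos n\theta\Big\|_p,\qquad p\in E(\ab).
\end{equation}

Next we relate the Jacobi evolution to the periodic one. Darboux's formula \cite[Theorem 8.21.8]{Sz} says that, uniformly on compact subsets of $(0,\pi)$,
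$$
\phi_n(\theta)=\sqrt{2/\pi}\,\cos\big((n+A)\theta-(2\alpha+1)\pi/4\big)+\mathcal O\big((n+1)^{-1}\big).
$$
Given a finite sum $f=\sum a_n\phi_n$, consider the function on $\T^2$
\begin{equation}\label{wave}
u(x,t)=\sum_na_n\,e(nx+n^2t).
\end{equation}
Since $\lambda_n=n^2+\sigma n+A^2$, we get
\begin{equation}\label{transf}
\exp(itL_{\ab})f(\theta)=e^{itA^2}\sum_\pm b_\pm(\theta)\,u\Big(\frac{\pm\theta+\sigma t}{2\pi},\frac t{2\pi}\Big)+\mathcal O\Big(\sum_n\frac{|a_n|}{n+1}\Big),
\end{equation}
where $|b_\pm(\theta)|=(2\pi)^{-1/2}$. The error term is uniform in $t\in\R$ and locally uniform in $\theta$.

Denote by $\U_N$ the space of functions \eqref{wave} with $n\in\Z$, $|n|\le N$. For such functions $\|u\|_2$ is the norm in $L^2(\T^2)$, which equals $(\sum|a_n|^2)^{1/2}$. The last result we quote is the weak $L^6$ estimate of \cite{DFGGL}.

\begin{lem}[Deng, Fan, Guo, Guo, Luo]\label{lem:weak}
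Uniformly in $N\ge1$, $u\in\U_N$ and $\lambda>0$,
$$
\big|\{z\in\T^2:|u(z)|>\lambda\}\big|\lesssim\lambda^{-6}\|u\|_2^6 .
$$
\end{lem}

\section{Convergence at the critical regularity}\label{sec:conv}

For dyadic $N\ge2$ let $f_N$ and $u_N$ be the parts of $f=\sum a_n\phi_n$ and of \eqref{wave} with $N/2<|n|\le N$. For $N=1$ take $|n|\le1$. Our first main result reads as follows.

\begin{thm}\label{thm:conv}
Let $\ab>-1$, $p\in E(\ab)$, $s\ge s(p)$ and $f\in\LL^{p,s}$. Then for a.a.\ $\theta\in(0,\pi)$ the series
$$
\exp(itL_{\ab})f(\theta)=\sum_{N\ \mathrm{dyadic}}\exp(itL_{\ab})f_N(\theta)
$$
converges locally uniformly in $t\in\R$, and \eqref{conv} holds. Moreover, for each $T>0$, each compact $J\subset(0,\pi)$ and each $2\le\varkappa<6$,
$$
\Big\|\sup_{|t|\le T}|\exp(itL_{\ab})f|\Big\|_{L^\varkappa(J)}\lesssim\|f\|_{\LL^{p,s}}.
$$
\end{thm}

We deduce it from the following trace inequality, whose proof occupies Section \ref{sec:trace}.

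\begin{thm}\label{thm:trace}
Let $2\le\varkappa<6$ and let $\mu$ be a positive Borel measure on $\T^2$ such that each square of side $h\le1$ has measure at most $h$. Then, for every finite sum \eqref{wave},
$$
\Big\|\sum_{N\ \mathrm{dyadic}}|u_N|\Big\|_{L^\varkappa(\mu)}\le C_\varkappa\Big(\sum_{n\in\Z}(1+|n|)^{2/3}|a_n|^2\Big)^{1/2}.
$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By \eqref{emb} we may assume that $p=2$ and $s=1/3$. Take a Borel function $t\colon\T\to[-T,T]$, and let $\mu$ be the image of Lebesgue measure under the map $x\mapsto(x+\sigma t(x),t(x))\in\T^2$. If this point lies in a given square of side $h$, then $t(x)$ lies in one of $\mathcal O(1+T)$ intervals of length $h$. Each of them confines $x$ to an arc of length $(1+|\sigma|)h$. Thus a fixed multiple of $\mu$ satisfies the assumption of Theorem \ref{thm:trace}. Since $t(x)$ is arbitrary,
\begin{equation}\label{shear}
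\Big\|\sup_{|t|\le T}\sum_N|u_N(x+\sigma t,t)|\Big\|_{L^\varkappa_x(\T)}\lesssim\Big(\sum_n(1+|n|)^{2/3}|a_n|^2\Big)^{1/2}.
\end{equation}
Now apply \eqref{transf} to each $f_N$. The error terms add up to $\mathcal O(\|f\|_2)$ on $J$. By \eqref{shear} and monotone convergence,
$$
\Big\|\sup_{|t|\le T}\sum_{N\ge N_0}|\exp(itL_{\ab})f_N|\Big\|_{L^\varkappa(J)}\lesssim\Big\|\sum_{N\ge N_0}f_N\Big\|_{\LL^{2,1/3}}.
$$
For $N_0=1$ this gives the maximal estimate. The supremum on the left decreases with $N_0$, so it tends to $0$ almost everywhere. Hence for a.a.\ $\theta$ the series converges locally uniformly to a continuous function of $t$. For each fixed $t$ its sum agrees almost everywhere with the spectrally defined evolution. In particular, it equals $f(\theta)$ at $t=0$ for a.a.\ $\theta$.
\end{proof}

\section{Divergence below the critical regularity}\label{sec:div}

Our second main result shows that the range of $s$ in Theorem \ref{thm:conv} is exact when $\alpha+\beta$ is irrational.

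\begin{thm}\label{thm:div}
Let $\ab>-1$, $\alpha+\beta\notin\mathbb Q$ and $p\in E(\ab)$. There exist $f\in L^2(0,\pi)$, belonging to $\LL^{p,s}$ for all $0<s<s(p)$, and a sequence $t_k\to0^+$ such that
$$
\limsup_{k\to\infty}|\exp(it_kL_{\ab})f(\theta)|=\infty\qquad\text{for a.a. }\theta\in(0,\pi).
$$
\end{thm}

The construction is based on the Weyl sums
$$
S_N(x,t)=\sum_{N<n\le2N}e(nx+n^2t).
$$

\begin{lem}\label{lem:farey}
Let $\sigma$ be irrational and $0<\delta\le1$. There are arbitrarily large integers $N$ for which one can find a set $\mathcal T\subset(0,\delta]$ with at most $N$ elements, a set $\Omega\subset\T$ with $|\Omega|\gtrsim\delta^2$, and a Borel map $t\colon\Omega\to\mathcal T$ such that
$$
|S_N(x+\sigma t(x),t(x))|\gtrsim N^{5/6}(\log N)^{-1/6},\qquad x\in\Omega .
$$
The implicit constants are absolute.
\end{lem}

\begin{proof}
Choose a reduced fraction $r/Q$ with $Q$ large and $|\sigma-r/Q|<Q^{-2}$. As $k$ runs over $Q$ consecutive integers, the points $k\sigma\in\T$ lie within $1/Q$ of distinct points of a translate of $Q^{-1}\Z/\Z$. Therefore
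\begin{equation}\label{dioph}
\#\{|k|\le X:\|k\sigma\|\le\varepsilon\}\lesssim(1+X/Q)(1+Q\varepsilon).
\end{equation}
Let $P\simeq Q/\log Q$ be the number of primes in $(Q,2Q]$ and put $N=PQ^2$. Consider the triples $(q,a,b)$ with $q$ such a prime, $1\le a\le\delta Q$ and $0\le b<q$. Their number is $\simeq\delta N$. To each triple attach the arc of radius $1/(10N)$ centered at $(b-\sigma a)/q$. Let $\Omega$ be the union of these arcs and let $\mathcal T$ be the set of the fractions $a/q$.

We claim that $\mathcal O(N)$ pairs of arcs intersect. Suppose that the arcs of $(q,a,b)$ and $(q',a',b')$ do. If $q=q'$, then $\|\sigma(a-a')\|\le1/Q$. By \eqref{dioph}, the first triple leaves $\mathcal O(1)$ choices for $a'$, and then $b'$ is determined. If $q\ne q'$, put $k=aq'-a'q$. Then $|k|\le2Q^2$ and, for some integer $j$,
$$
|bq'-b'q-jqq'-\sigma k|\le qq'/N\le4/P .
$$
By \eqref{dioph} there are $\mathcal O(Q^2/P)$ possible values of $k$. Given $q$ and $q'$, the value of $k$ determines $a$ and $a'$. It also determines $bq'-b'q$ modulo $qq'$, and hence $b$ and $b'$. This case thus contributes $\mathcal O(P^2\cdot Q^2/P)=\mathcal O(N)$ pairs, and the claim follows. Consequently, the sum of the indicators of the arcs has integral $\simeq\delta$ and $L^2$ norm $\mathcal O(1)$. Schwarz' inequality gives $|\Omega|\gtrsim\delta^2$.

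For $x\in\Omega$ take the first arc containing $x$, in some fixed order, and put $t(x)=a/q$. Then $x+\sigma t(x)=b/q+\xi$ modulo $1$, with $|\xi|\le1/(10N)$. The sequence $e((an^2+bn)/q)$ is $q$-periodic and, by Gauss' formula, its mean has modulus $q^{-1/2}$. Summation by parts yields
$$
|S_N(b/q+\xi,a/q)|=q^{-1/2}\Big|\sum_{N<n\le2N}e(n\xi)\Big|+\mathcal O(q)\gtrsim NQ^{-1/2}.
$$
Since $Q\simeq(N\log N)^{1/3}$, the proof is finished.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
For $j\ge1$ apply Lemma \ref{lem:farey} with $\delta=j^{-1/2}$ to get $N_j$, $\mathcal T_j$, $\Omega_j$ and $t_j(\cdot)$. We arrange that $\log N_{j+1}\ge N_j$. Put $\tau_j=0$ if $p\le2$ and $\tau_j=1/N_j$ if $p>2$. With $\omega_j\in\T$ to be chosen, define
$$
g_j=N_j^{-5/6}(\log N_j)^{7/6}\sum_{N_j<n\le2N_j}e(n\omega_j-\tau_j\lambda_n)\,\phi_n,\qquad f=\sum_{j\ge1}g_j .
$$

We first check the regularity of $f$. Consider the sums $\sum_{N_j<n\le X}e(n\omega_j-\tau_j\lambda_n)e^{\pm in\theta}$, $X\le2N_j$. If $p\le2$, these are modulated translates of Dirichlet kernels, with $L^p$ norms $\mathcal O(N_j^{1-1/p})$. If $p>2$, they are $\mathcal O(N_j^{1/2})$ pointwise, by van der Corput's second derivative test. Summation by parts against $\lambda_n^{s/2}$ and \eqref{transpl} give
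$$
\|g_j\|_{\LL^{p,s}}\lesssim N_j^{s-s(p)}(\log N_j)^{7/6}.
$$
Also $\|g_j\|_2\lesssim N_j^{-1/4}$. Hence $f$ lies in all the required spaces, whatever the $\omega_j$ are.

Now let the $\omega_j$ be independent and uniformly distributed, and put $x_j=\omega_j+\theta/(2\pi)$. For fixed $\theta$, the events $x_j\in\Omega_j$ are independent and have probabilities $\gtrsim1/j$. Almost surely infinitely many of them occur. Further, for each $x\in\Omega_j$,
$$
\int_0^\pi\big|S_{N_j}\big(x-\theta/\pi+\sigma t_j(x),t_j(x)\big)\big|^2\,d\theta=\pi N_j .
$$
So the set of pairs $(\theta,\omega_j)$ for which $x_j\in\Omega_j$ and
\begin{equation}\label{refl}
\big|S_{N_j}\big(x_j-\theta/\pi+\sigma t_j(x_j),t_j(x_j)\big)\big|>N_j^{2/3}
\end{equation}
has measure at most $\pi N_j^{-1/3}$, which is summable in $j$. By the Borel--Cantelli lemma and Fubini's theorem, we can fix the $\omega_j$ so that for a.a.\ $\theta$ there are infinitely many $j$ such that $x_j\in\Omega_j$ and \eqref{refl} fails.

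For such $\theta$ and $j$ take $t=2\pi(\tau_j+t_j(x_j))$. The part $2\pi\tau_j$ of the evolution removes the factors $e(-\tau_j\lambda_n)$, and we apply \eqref{transf} at time $2\pi t_j(x_j)$. The term with the plus sign is large by Lemma \ref{lem:farey}, while the term with the minus sign is the one in \eqref{refl}. Thus, if $j$ is large,
$$
|\exp(itL_{\ab})g_j(\theta)|\gtrsim\log N_j\ge N_{j-1}.
$$

The other terms of $f$ are negligible. Since $\sup_n|\phi_n(\theta)|<\infty$, the $g_l$ with $l<j$ contribute $\mathcal O_\theta(N_{j-1}^{1/2})$ at all times. With $\mathcal T_j'=2\pi(\tau_j+\mathcal T_j)$ we have
$$
\sum_j\sum_{t\in\mathcal T_j'}\Big\|\exp(itL_{\ab})\sum_{l>j}g_l\Big\|_2^2\lesssim\sum_jN_jN_{j+1}^{-1/2}<\infty ,
$$
so the contribution of the $g_l$ with $l>j$ at the times in $\mathcal T_j'$ tends to $0$ almost everywhere. It remains to list the finite sets $\mathcal T_1',\mathcal T_2',\ldots$ as one sequence $\{t_k\}$.
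\end{proof}

\section{Further consequences}\label{sec:appl}

The same arguments settle Carleson's problem on a circle with irrational magnetic flux.

\begin{prop}
Let $A\in\R$ and let $H_A=(-i\frac d{d\theta}+A)^2$ act on $\R/2\pi\Z$. Then $\exp(itH_A)f\to f$ almost everywhere as $t\to0$, for each $f\in H^{1/3}$. If $A$ is irrational, this fails in $H^s$ for every $s<1/3$.
\end{prop}

\begin{proof}
For $f=\sum_{n\in\Z}a_ne^{in\theta}$ and $u$ as in \eqref{wave},
$$
\exp(itH_A)f(\theta)=e^{itA^2}u\Big(\frac{\theta+2At}{2\pi},\frac t{2\pi}\Big).
$$
Convergence follows from \eqref{shear} as before. For divergence use the proof of Theorem \ref{thm:div} with $p=2$ and $e^{in\theta}$ in place of $\phi_n$. Now there is no reflected wave and no error term.
\end{proof}

We also obtain the endpoint of the convergence theorem in \cite{CDLY}.

\begin{prop}
Let $d\ge2$ and let $f\in H^{1/3}(\mathbb S^d)$ be zonal. Then $e^{it\Delta}f\to f$ almost everywhere as $t\to0$.
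\end{prop}

\begin{proof}
Multiplication by $(\sin\theta)^{(d-1)/2}$ is, up to a constant, an isometry from the zonal part of $L^2(\mathbb S^d)$ onto $L^2(0,\pi)$. It transforms $-\Delta+(d-1)^2/4$ into $L_{\ab}$ with $\alpha=\beta=d/2-1$. So Theorem \ref{thm:conv} applies.
\end{proof}

Finally, it is shown in \cite{BCS} that
$$
\int_0^1\sup_{0\le t\le1}\Big|\sum_{n=1}^Ne\big(n(x+\sigma t)+n^2t\big)\Big|\,dx\le N^{5/6+o(1)}
$$
for every real $\sigma$, and that $5/6$ can be replaced by $3/4$ when $\sigma$ is rational. Lemma \ref{lem:farey} shows that the exponent $5/6$ cannot be lowered for any irrational $\sigma$.

\section{Proof of Theorem \ref{thm:trace}}\label{sec:trace}

Throughout this section $N,M,B,r,\rho$ are dyadic, and $z=(x,t)$ is a point of $\T^2$. For $1\le r\le N$, an \emph{$r$-box at scale $N$} is a product of half-open dyadic intervals of lengths $r/N$ in $x$ and $r/N^2$ in $t$. The $1$-boxes are called \emph{cells}. If $D$ is the $r$-box at scale $N$ containing $z$, we put
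$$
d_N(z,r)=N\mu(D).
$$
The assumption on $\mu$ gives $\|\mu\|\le1$ and $d_N(z,r)\le r$. After discarding a $\mu$-null set, all these numbers are positive.

Let $R=R_N$ be the dyadic number in $[N^{2/3},2N^{2/3})$. We shall see that $u_N$ can be nearly extremal only where three things happen. The cell of $z$ has measure about $1/N$, its $R$-box has not much more, and $\mu$ is not concentrated near $z$ at a much coarser scale. For a given $z$, this can occur only for few $N$.

To make this precise, set
$$
X_N=\big\{z:d_N(z,r)\ge N^{1/100}r^{1/2}\text{ for some }r\le N\big\}.
$$
Let $F_{N,M}$ be the set of $z\notin X_N$ for which $M$ is the least dyadic number satisfying
\begin{equation}\label{defM}
d_N(z,1)\ge1/M\qquad\text{and}\qquad d_N(z,R)\le M .
\end{equation}
Let $F_{N,M,B}$ be the set of $z\in F_{N,M}$ for which $B$ is the largest dyadic number not exceeding $N^{1/100}$ such that either $B=1$ or $d_B(z,1)\ge1/M$.

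\begin{prop}\label{prop:gain}
There is $c>0$ such that the following estimates hold for all sufficiently large $N$ and all $u\in\U_N$ with $\|u\|_2=1$.
\begin{itemize}
\item[(i)] $\int_{X_N}|u|^2\,d\mu\lesssim N^{2/3-c}$.
\item[(ii)] $\int_{F_{N,M}}|u|^2\,d\mu\lesssim M^{-1/40}N^{2/3}$.
\item[(iii)] If $B\ge M^2$, then $\int_{F_{N,M,B}}|u|^2\,d\mu\lesssim(M^2/B)^{1/3}N^{2/3}$.
\end{itemize}
\end{prop}

We also need a version of Lemma \ref{lem:weak} for measures.

\begin{lem}\label{lem:W}
Let $\nu$ be a positive measure giving mass at most $\gamma$ to each cell at scale $N$. Then
$$
\int|u|^2\,d\nu\lesssim N\gamma^{1/3}\|\nu\|^{2/3}\|u\|_2^2,\qquad u\in\U_N .
$$
\end{lem}

\begin{proof}
Let $\|u\|_2=1$. Reproducing $u$ by de la Vall\'ee Poussin kernels, we get $|u|^2\lesssim|u|^2*V$, where $V(z)=N^3(1+N\|x\|)^{-2}(1+N^2\|t\|)^{-2}$. The function $g=\nu*V$ satisfies $\|g\|_1\lesssim\|\nu\|$ and $\|g\|_\infty\lesssim\gamma N^3$. By Lemma \ref{lem:weak}, for any $\lambda>0$,
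$$
\int|u|^2g\le\lambda^2\|g\|_1+\|g\|_\infty\int_{|u|>\lambda}|u|^2\lesssim\lambda^2\|\nu\|+\gamma N^3\lambda^{-4}.
$$
Take $\lambda^6=\gamma N^3/\|\nu\|$.
\end{proof}

Assuming Proposition \ref{prop:gain}, we can now prove the trace inequality.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Any fixed number of blocks is harmless, so we only consider large $N$. We claim that
\begin{equation}\label{overlap}
\sum_N\one_{F_{N,M,B}}(z)\lesssim\log(2M)
\end{equation}
uniformly in $z$, $M$ and $B$.

Suppose that $z\in F_{N,M,B}\cap F_{N',M,B}$ with $N<N'$. Since $N>B$ and $d_N(z,1)\ge1/M$, the maximality of $B$ at scale $N'$ forces $N'<N^{100}$. Thus all the relevant scales lie in an interval $[Y,Y^{100}]$, which is covered by twelve intervals of the form $[Y_1,Y_1^{3/2}]$. If $N'\le N^{3/2}$, then the cell of $z$ at scale $N$ is contained in the $R_{N'}$-box of $z$ at scale $N'$, because the sides of that box are at least $N'^{-1/3}\ge N^{-1}$ and $N'^{-4/3}\ge N^{-2}$. By \eqref{defM}, $1/(MN)\le M/N'$, that is $N'\le M^2N$. This proves \eqref{overlap}.

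Let $v\in\U_N$, $\|v\|_2=1$. Lemma \ref{lem:W}, applied with $\gamma=1/N$ to the restriction of $\mu$ to a level set, gives $\mu\{|v|>\lambda N^{1/3}\}\lesssim\lambda^{-6}$. Splitting at $\lambda=\varepsilon^{-1/4}$, we see that
$$
\int_F|v|^2\,d\mu\le\varepsilon N^{2/3}\quad\Longrightarrow\quad\int_F|v|^\varkappa\,d\mu\lesssim\varepsilon^{(6-\varkappa)/4}N^{\varkappa/3}.
$$
By (ii) and (iii), for $F=F_{N,M,B}$ we can take $\varepsilon\simeq\min(M^{-1/40},(M^2/B)^{1/3})$, which is bounded by a negative power of $MB$. Put $w_N=N^{1/3}\|u_N\|_2$. Then, for some $c'=c'(\varkappa)>0$,
$$
\|u_N\one_{X_N}\|_{L^\varkappa(\mu)}\lesssim N^{-c'}w_N,\qquad\|u_N\one_{F_{N,M,B}}\|_{L^\varkappa(\mu)}\lesssim(MB)^{-c'}w_N .
$$
Using \eqref{overlap} and $\varkappa\ge2$, we conclude that
$$
\Big\|\sum_N|u_N|\Big\|_{L^\varkappa(\mu)}\lesssim\sum_NN^{-c'}w_N+\sum_{M,B}\frac{\log(2M)}{(MB)^{c'}}\Big(\sum_Nw_N^\varkappa\Big)^{1/\varkappa}\lesssim\Big(\sum_Nw_N^2\Big)^{1/2}.\qedhere
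$$
\end{proof}

The rest of the paper proves Proposition \ref{prop:gain}. From now on $N$ is fixed, boxes are at scale $N$ unless stated otherwise, and $d=d_N$.

\subsection{Auxiliary estimates}

For a finite positive measure $\nu$ on $\T^2$ let $\nu^*(r)$ be the largest mass of an $r$-box, and put
$$
\Lambda(r)=\sum_{\rho\le r}\rho^{-1/2}\nu^*(\rho).
$$
We will use the measures $\nu_F=N\mu|_F$. They satisfy
$$
\|\nu_F\|\le N,\qquad\nu_F^*(\rho)\le\sup_{z\in F}d(z,\rho)\le\rho,\qquad\Lambda(r)\lesssim r^{1/2}.
$$

Given a non-negative $\chi\in C_c^\infty(\R)$, let $K(z)=\sum_n\chi(n/N)e(nx+n^2t)$. Suppose that $t=a/q+\xi$ with $(a,q)=1$, $q\le N$ and $|\xi|\le1/(qN)$, and put $\ell=1+N^2|\xi|$. We recall the standard bound
\begin{equation}\label{weyl}
|K(z)|\lesssim\frac N{\sqrt{q\ell}}\Big(1+\frac N\ell\operatorname{dist}(x,q^{-1}\Z)\Big)^{-2}.
\end{equation}
Indeed, by Poisson summation $K(z)=\sum_{b\in\Z}\gamma_b\int\chi(y/N)e((x-b/q)y+\xi y^2)\,dy$, with normalized Gauss sums $|\gamma_b|\le\sqrt{2/q}$. Van der Corput's lemma and integration by parts bound the integral by a multiple of $N\ell^{-1/2}(1+N|x-b/q|/\ell)^{-2}$. Since $q\ell\le2N$, summing over $b$ gives \eqref{weyl}.

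The next lemma is a local form of the classical kernel argument of Kenig and Ruiz \cite{KR}.

\begin{lem}\label{lem:loc}
Fix $C\ge1$ and let $1\le r\le N$.
\begin{itemize}
\item[(a)] If $U$ has spectrum in $\Gamma=\{(n,m)\in\Z^2:|n|\le CN,\ |m-n^2|\le CN^2/r\}$, then
$\int|U|^2\,d\nu\lesssim N^3r^{-1}\Lambda(r)\|U\|_2^2$. Equivalently,
$\sum_\Gamma|\widehat{g\nu}|^2\lesssim N^3r^{-1}\Lambda(r)\|g\|^2_{L^2(\nu)}$.
\item[(b)] If $\nu$ is carried by one $N$-box and $u\in\U_N$, then $\int|u|^2\,d\nu\lesssim N\Lambda(N)\|u\|_2^2$.
\item[(c)] If $U$ has spectrum in $\{|n|\le CN/r,\ |m|\le CN^2/r\}$, then
$\int|U|^2\,d\nu\lesssim N^3r^{-2}\nu^*(r)\|U\|_2^2$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\chi=1$ on $[-C,C]$. For $\rho\le r$ and $j\ge0$, the region where $1+N^2\|t\|\simeq\rho$ and $j\rho\le N\|x\|<(j+1)\rho$ is covered by $\mathcal O(1)$ $\rho$-boxes, and so are its translates. There $|K|\lesssim N\rho^{-1/2}(1+j)^{-2}$ if $\|t\|\le1/N$, by \eqref{weyl} with $q=1$. Hence
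\begin{equation}\label{schur}
\sup_{z'}\int_{\|t-t'\|\le r/N^2}|K(z-z')|\,d\nu(z)\lesssim N\Lambda(r).
\end{equation}
Choose an even $\zeta\in C_c^\infty(-1,1)$ with $\widehat\zeta\ge0$, and $\widehat\zeta\ge1$ on $[-C,C]$. Let $K_r$ be the product of $K$ and the periodization of $N^2r^{-1}\zeta(N^2t/r)$. Its Fourier coefficients $\chi(n/N)\widehat\zeta(r(m-n^2)/N^2)$ majorize $\one_\Gamma$. So
$$
\sum_\Gamma|\widehat{g\nu}|^2\le\iint K_r(z'-z)g(z)\overline{g(z')}\,d\nu(z)\,d\nu(z'),
$$
and (a) follows from \eqref{schur}, Schur's test and duality. The same reasoning gives (b) with the kernel $K$, and (c) with the periodization of $N^3r^{-2}\zeta(Nx/r)\zeta(N^2t/r)$.
\end{proof}

Next we introduce the local mass of a wave. Fix $r$ and put $H=N/r$. For an $r$-box $D$ with center $z_D$ let $\psi_D=\psi(\cdot-z_D)$, where
$$
\psi(z)=\frac1{H^2N}\sum_{0\le h<H}\ \sum_{0\le m<HN}e(hx+mt).
$$
Then $|\psi_D|\gtrsim1$ on $D$, and $\|\psi\|_2^2=|D|=r^2/N^3$. The function $\Phi=|\psi|^2/|D|$ is a product of Fej\'er kernels. For $v\in\U_N$ with coefficients $a_n$ define
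$$
G_v(D)=|D|^{-1}\|v\psi_D\|_2^2=(|v|^2*\Phi)(z_D).
$$
The spectrum of $v\psi_D$ lies in the set $\Gamma$ with $C=4$. So Lemma \ref{lem:loc} (a) gives
\begin{equation}\label{G1}
\int_D|v|^2\,d\nu\lesssim r\Lambda(r)\,G_v(D).
\end{equation}
If the $a_n$ are supported in $k$ intervals of length at most $2H$, then this spectrum has $\mathcal O(k/|D|)$ points. By Schwarz' inequality,
\begin{equation}\label{G2}
\sup_D|v|^2\lesssim k\,G_v(D).
\end{equation}
Finally, $G_v(D)=\|v\|_2^2+Y(z_D)$, where $Y$ has the coefficient $a_n\overline{a_{n'}}\,\widehat\Phi(n-n',n^2-n'^2)$ at the frequency $(n-n',n^2-n'^2)$, $n\ne n'$. These frequencies are distinct. Moreover $0\le\widehat\Phi\le1$, and $\widehat\Phi$ is supported in $\{|h|<H,\ |m|<HN\}$, a set containing at most four points of each residue class modulo $(H,HN)$. Parseval's identity on the grid of centers therefore gives
\begin{equation}\label{G3}
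\sum_D\big(G_v(D)-\|v\|_2^2\big)^2\lesssim\frac{N^3}{r^2}\sum_{0<|n-n'|<H}|a_n|^2|a_{n'}|^2 .
\end{equation}

Separating the mean of a square function from its oscillating part is the idea behind the high-low method of Guth, Maldague and Wang \cite{GMW}. We use it with frequency intervals adapted to the coefficients. The \emph{mass} of an interval $I$ of integers is $\sum_{n\in I}|a_n|^2$, and its length is its cardinality. Given $k\ge1$, call $I$ \emph{light} if it is a singleton or has mass at most $1/k$. Any interval of mass $w$ splits into at most $2kw+1$ light intervals. Indeed, if we select maximal light intervals from left to right, then any two consecutive ones have total mass greater than $1/k$.

\begin{lem}\label{lem:var}
Let $k\ge1$, let $r_0\le N$ be dyadic, and assume that $\nu$ is carried by $\mathcal N$ $r_0$-boxes. Put
$$
\Theta=\Big(\sum_{r_0\le r\le N}\big(\Lambda(r)/r\big)^{1/2}\Big)^2 .
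$$
Then, for $u\in\U_N$ with $\|u\|_2=1$,
$$
\int|u|^2\,d\nu\lesssim k\|\nu\|+\big(r_0^2\,\mathcal N+N^3/k\big)\Theta .
$$
\end{lem}

\begin{proof}
Cut $\Z$ into blocks of length $N/r_0$, and let $v_*$ be the part of $u$ coming from the blocks of mass at most $1/k$. There are at most $k$ other blocks, and we split them into at most $3k$ light intervals in total. For $r_0\le r\le N$, let $k_r$ be the number of these intervals with length in $[N/r,2N/r)$, and let $v_r$ be the corresponding part of $u$. Thus $u=v_*+\sum_rv_r$.

Let $(v,r)$ be $(v_*,r_0)$ or one of the pairs $(v_r,r)$, with $v\ne0$. The sum on the right of \eqref{G3} is at most $3\|v\|_2^2/k$. Indeed, it is empty if $H=1$. Otherwise, for each $n$ the relevant $n'$ lie in at most three of the intervals making up $v$, each of mass at most $1/k$.

Call an $r$-box \emph{heavy} if $G_v(D)>2\|v\|_2^2$. For such a box $G_v(D)\le2(G_v(D)-\|v\|_2^2)^2/\|v\|_2^2$. By \eqref{G1} and \eqref{G3},
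$$
\sum_{D\ \mathrm{heavy}}\int_D|v|^2\,d\nu\lesssim\frac{N^3}k\,\frac{\Lambda(r)}r .
$$
By Minkowski's inequality, the restrictions of $v_*$ and the $v_r$ to their heavy boxes contribute $\mathcal O(N^3\Theta/k)$ altogether.

Off its heavy boxes, $v_*$ contributes $\lesssim r_0\Lambda(r_0)\mathcal N\le r_0^2\mathcal N\Theta$, by \eqref{G1}. Off its heavy boxes, $v_r$ is bounded by a multiple of $k_r^{1/2}\|v_r\|_2$, by \eqref{G2}. Since $\sum_rk_r^{1/2}\|v_r\|_2\le(3k)^{1/2}$, these parts contribute $\mathcal O(k\|\nu\|)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gain} (i)}

Put $\delta=1/2000$. For $r\le N$ let $F$ be the set of $z\in X_N$ at which $\rho^{-1/2}d(z,\rho)$ attains its maximum for $\rho=r$. There are $\mathcal O(\log N)$ such sets, so it suffices to show that
\begin{equation}\label{goal1}
\int|u|^2\,d\nu_F\lesssim N^{5/3-\delta/2}\log N .
\end{equation}

Assume first that $r>N^{2/3+\delta}$. For any $r$-box $D$, the measure $\nu_{F\cap D}$ has $\Lambda(N)\lesssim r^{-1/2}N\mu(D)\log N$. Applying Lemma \ref{lem:loc} (b) and summing over $D$, we get the bound $N^2r^{-1/2}\log N$, and \eqref{goal1} follows.

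Now let $r\le N^{2/3+\delta}$ and $\nu=\nu_F$. By the definition of $X_N$, the measure $\nu$ is carried by at most $N^{1-20\delta}r^{-1/2}$ $r$-boxes. Take $\chi=1$ on $[-1,1]$. By duality it is enough to bound
$$
\mathcal Q(K)=\iint K(z'-z)g(z)\overline{g(z')}\,d\nu(z)\,d\nu(z'),\qquad\|g\|_{L^2(\nu)}=1 .
$$
Following Bourgain \cite{Bo}, we separate major arcs. Let $Q=N^{2/3-4\delta}$, $P=N^{2/3+2\delta}$ and
$$
W(t)=\sum_{q\le Q}\ \sum_{a\in\Z,\,(a,q)=1}\eta\Big(\frac{qN^2}P\Big(t-\frac aq\Big)\Big),
$$
where $\eta$ is smooth and even, and $\one_{[-1,1]}\le\eta\le\one_{[-2,2]}$. The summands have disjoint supports. We have
$$
\mathcal Q(KW)=\sum_{n,j}\chi(n/N)\widehat W(j)\,|\widehat{g\nu}(n,n^2+j)|^2,\qquad\widehat W(j)=\sum_{q\le Q}c_q(j)\frac P{qN^2}\,\widehat\eta\Big(\frac{Pj}{qN^2}\Big),
$$
where $c_q$ is Ramanujan's sum. Since $|\widehat{g\nu}|^2\le N$, the terms with $j=0$ contribute $\mathcal O(PQ)=\mathcal O(N^{4/3})$.

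For $j\ne0$ consider the part of $\widehat W(j)$ with $Q'\le q<2Q'$, where $Q'\le Q$ is dyadic, and choose $\rho\simeq P/Q'$. From $|c_q(j)|\le\gcd(q,j)$ and the divisor bound, $\sum_{q<2Q'}|c_q(j)|\lesssim Q'|j|^{\delta/4}$. Hence this part is bounded by a multiple of
$$
N^{\delta/2}\,Q'\,\frac\rho{N^2}\Big(1+\frac{\rho|j|}{N^2}\Big)^{-2}.
$$
Split the range of $j$ into intervals of length $N^2/\rho$, and on each of them apply Lemma \ref{lem:loc} (a) to a modulation of $g$. The resulting contribution is $\lesssim N^{1+\delta/2}Q'\Lambda(\rho)\lesssim N^{1+\delta/2}(PQ')^{1/2}$. Summing over $Q'$ gives
$$
|\mathcal Q(KW)|\lesssim N^{5/3-\delta/2}.
$$

To treat $K(1-W)$, write $t=a/q+\xi$ as in \eqref{weyl}, by Dirichlet's theorem. If $q\ell\ge P$, then $|K|\lesssim N^{2/3-\delta}$. If $q\ell<P$ and $q\le Q$, then $W(t)=1$. In the remaining case $Q<q<P$ and $\ell<N^{6\delta}$. So \eqref{weyl} shows that
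$$
|K(1-W)|\lesssim N^{2/3-\delta}+N^{2/3+2\delta}\one_{\mathfrak M},
$$
where $\mathfrak M$ is the union of the rectangles
$$
|x-b/q|\le N^{8\delta-1},\quad|t-a/q|\le N^{8\delta-2},\qquad(a,q)=1,\quad q<P,\quad b\in\Z .
$$
Any translate of such a rectangle has $\nu$-mass $\mathcal O(N^{8\delta})$. The fractions $a/q$ are $P^{-2}$-separated. Hence the number of rectangles meeting a given translate of an $r$-box is at most a multiple of
$$
\Big(1+\frac{(r+N^{8\delta})P^2}{N^2}\Big)\Big(1+\frac{(r+N^{8\delta})P}N\Big)\lesssim N^{5\delta}\cdot N^{3\delta}r^{1/2}.
$$
Summing over the boxes that carry $\nu$, we get $\nu(z+\mathfrak M)\lesssim N^{1-4\delta}$ for all $z$. Schur's test now gives $|\mathcal Q(K(1-W))|\lesssim N^{5/3-\delta}$, and \eqref{goal1} is proved. \qed

\subsection{Proof of Proposition \ref{prop:gain} (ii)}

We divide $F_{N,M}$ into three sets $F_1,F_2,F_3$ and show that $\int|u|^2\,d\nu_{F_i}\lesssim M^{-1/40}N^{5/3}$ for each of them.

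Let $F_1$ be the part where $d(z,1)<2/M$. Lemma \ref{lem:W} gives the bound $M^{-1/3}N^{5/3}$. By the minimality of $M$, on the rest of $F_{N,M}$ we have
\begin{equation}\label{clus}
M/2<d(z,R)\le M .
\end{equation}
Since $z\notin X_N$, we may assume from now on that $M\le2N^{1/100}R^{1/2}$.

If $M<N^{1/10}$, let $F_2$ be the part of $F_{N,M}\setminus F_1$ where $d(z,M^2)\ge M^{9/10}$. Otherwise let $F_2=\emptyset$. To estimate the contribution of $F_2$, put $r=M^2$ and $H=N/r$, and let $\mathcal D$ be the family of $r$-boxes meeting $F_2$. Then $\#\mathcal D\le NM^{-9/10}$ and, by \eqref{clus}, each $R$-box contains at most $M^{1/10}$ members of $\mathcal D$. Also $\nu_{F_2}^*(\rho)\le\min(\rho,M)$ for $\rho\le r$, so $\Lambda(r)\lesssim M^{1/2}$.

Write $u=\sum_Iu_I$, where $I=[n_I,n_I+H)$ are consecutive blocks of frequencies with $|n_I|\le N$. The spectra of the functions $u_I\psi_D$ have bounded overlap. Thus \eqref{G1} gives
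\begin{equation}\label{tubes}
\int|u|^2\,d\nu_{F_2}\lesssim rM^{1/2}\sum_I\sum_{D\in\mathcal D}G_{u_I}(D)\le rM^{1/2}\sum_I\sup_{y\in\T^2}\sum_{D\in\mathcal D}|u_I(z_D-y)|^2 .
\end{equation}
By Galilean invariance, $|u_I(z-y)|=|v(x+2n_It,t)|$ for some $v\in\U_H$ with $\|v\|_2=\|u_I\|_2$. Under the map $z\mapsto(x+2n_It,t)$, the preimage of a cell at scale $H$ lies in a rectangle with sides $3r^2/N$ and $r^2/N^2$. Since $r^2\le N^{2/5}\le R$, this rectangle contains $\mathcal O(M^{1/10})$ of the points $z_D$. Apply Lemma \ref{lem:W} at scale $H$ to the image of $\sum_{D\in\mathcal D}\delta_{z_D}$. It shows that \eqref{tubes} is at most a multiple of
$$
rM^{1/2}\cdot H\,M^{1/30}\big(NM^{-9/10}\big)^{2/3}\sum_I\|u_I\|_2^2=M^{-1/15}N^{5/3}.
$$

Finally, let $F_3$ be the remaining set and $\nu=\nu_{F_3}$. Choose a dyadic $r_0\simeq RM^{1/2}$ with $R\le r_0\le N$. By \eqref{clus}, $\nu$ is carried by at most $2N/M$ $r_0$-boxes. We claim that the quantity $\Theta$ of Lemma \ref{lem:var} satisfies
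\begin{equation}\label{theta}
\Theta\lesssim M^{-1/20}N^{-2/3}.
\end{equation}
If $M\ge N^{1/10}$, then $\Lambda(N)\lesssim N^{1/100}\log N\lesssim M^{9/20}$, because $F_3$ is disjoint from $X_N$. So $\Theta\lesssim M^{9/20}/r_0$, which is \eqref{theta}. If $M<N^{1/10}$, then
$$
\nu^*(\rho)\le\begin{cases}\min(\rho,M^{9/10}),&\rho\le M^2,\\ M,&M^2<\rho\le R,\\ M(\rho/R)^2,&R<\rho\le N.\end{cases}
$$
Hence $\Lambda(r)\lesssim M^{9/20}+Mr^{3/2}R^{-2}$ for all $r\le N$, and $\Theta\lesssim M^{9/20}/r_0+MN^{-5/6}$. This again implies \eqref{theta}. Lemma \ref{lem:var} with $k=N^{2/3}M^{-1/40}$ now yields
$$
\int|u|^2\,d\nu\lesssim kN+\big(N^{7/3}+N^3/k\big)M^{-1/20}N^{-2/3}\lesssim M^{-1/40}N^{5/3},
$$
as required. \qed

\subsection{Proof of Proposition \ref{prop:gain} (iii)}

Let $\nu=\nu_F$ with $F=F_{N,M,B}$, where $M^2\le B\le N^{1/100}$. We may assume that $B>1$, since otherwise (ii) applies. Then $F$ is covered by cells at scale $B$ of $\mu$-measure at least $1/(MB)$. Consequently, $\nu$ is carried by at most $MB$ strips $\T\times J$ with $|J|=B^{-2}$.

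Let $k$ be the largest dyadic number not exceeding $N^{2/3}(M^2/B)^{1/3}$. Then $N^{3/5}\le k\le R$, so $\nu^*(k)\le M$. Split $[-N,N]\cap\Z$ into $\mathcal O(k)$ light intervals $I$ of length at most $N/k$. By Schwarz' inequality,
\begin{equation}\label{CS}
|u|^2\lesssim k\sum_I|u_I|^2=k(1+Y),
\end{equation}
where
$$
Y(z)=\sum_I\ \sum_{n,n'\in I,\ n\ne n'}a_n\overline{a_{n'}}\,e\big((n-n')x+(n^2-n'^2)t\big).
$$
The frequencies here are distinct, so $\|Y\|_2^2\le1/k$. They have the form $(h,hj)$ with $0<|h|\le N/k$ and $|j|\le2N$. Write $Y=Y_1+Y_2$, where $Y_1$ collects the terms with $|h|<B^2$.

To $Y_1$ we apply Lemma \ref{lem:loc} (c) with $r=N/B^2$. Since $F$ is disjoint from $X_N$, we have $\nu^*(r)\le N^{51/100}$, and so
$$
\int|Y_1|^2\,d\nu\lesssim NB^4N^{51/100}/k\le N .
$$

For $Y_2$, take one of the intervals $J$, with center $t_J$, and put
$$
w(t)=B^{-2}\sum_{0\le m<B^2}e(m(t-t_J)).
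$$
Then $|w|\gtrsim1$ on $J$. For fixed $h$, the time frequencies of $Y_2$ are multiples of $h$, and $|h|\ge B^2$. Hence all the frequencies arising in the product $Y_2w$ are distinct, and $\|Y_2w\|_2^2=B^{-2}\|Y_2\|_2^2$. Apply Lemma \ref{lem:loc} (c) with $r=k$ to $Y_2w$ and sum over the intervals $J$. This gives
$$
\int|Y_2|^2\,d\nu\lesssim MB\cdot\frac{N^3}{k^2}\,M\cdot\frac1{B^2k}=\frac{N^3M^2}{Bk^3}\lesssim N .
$$

Since $\|\nu\|\le N$, it follows that $\int|Y|\,d\nu\lesssim N$. By \eqref{CS},
$$
\int|u|^2\,d\nu\lesssim kN\le(M^2/B)^{1/3}N^{5/3}.
$$
This proves (iii) and completes the proof of Theorem \ref{thm:trace}. \qed

\end{document}
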